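\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Semiparametric mixtures of polynomially many\\ symmetric components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study mixtures of $k$ translates of an unknown centrally symmetric law on $\R^d$. The law need not have a density or any moment, and the components may overlap almost completely. Fix $r$ and let $k_0(r)\le k\le d^r$. We prove that, after a random perturbation of size $1/L$ of an arbitrary set of centres, the order $k$ can be found and all weights and centres estimated with error $(dL)^{O(r)}/\sqrt n$, in time $(dL)^{O(r)}n$. Here $L$ also bounds the scales of the centres and of the noise. A sample size $(dL)^{\Omega(r)}$ is needed even when the noise is a known Gaussian. The method recovers the modulus of the characteristic function of the mixing law from its phase, by minimizing the median singular value of a matrix that depends on two real parameters.
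\end{abstract}

\noindent{\bf AMS subject classifications.} Primary 62G05, 62H30; secondary 62G20, 68Q32.\\
\noindent{\bf Key words and phrases.} Blind deconvolution, contrast estimators, Fourier phase, high dimension, identifiability, order selection, semiparametric mixture, smoothed analysis.

\section{Introduction}

A location mixture on $\R^d$ is a probability law of the form
\begin{equation}\label{model}
G=\sum_{j=1}^k\lambda_j\,F(\cdot-\mu_j),
\end{equation}
with weights $\lambda_j$, centres $\mu_j$ and noise law $F$. Most methods for this model suppose that $F$ is known up to finitely many parameters. Bordes, Mottelet \& Vandekerkhove (2006) and Hunter, Wang \& Hettmansperger (2007) discovered that symmetry of $F$ can replace this assumption. They worked on the line, with two and with up to three components respectively. Butucea \& Vandekerkhove (2014), whose paper is our starting point, expressed symmetry through the fact that the Fourier transform of $F$ is real. This gave them a contrast and a $\sqrt n$-consistent estimator for $k=2$. Balabdaoui \& Doss (2018) added log-concavity, and Delaigle \& Hall (2016) used the Fourier phase for deconvolution with unknown symmetric errors. Xiang, Yao \& Yang (2019) survey the area. In the mixture results just cited $k$ is small and fixed, and the Euclidean parameter is estimated by a global minimizer of a nonconvex criterion. They do not say whether a large mixture can be estimated from a reasonable number of observations, or in reasonable time.

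For parametric noise these two questions have been studied in depth. In the worst case exponentially many observations in $k$ are needed, see Moitra \& Valiant (2010), but high dimension helps. Hsu \& Kakade (2013) learn $k\le d$ spherical Gaussians with linearly independent means. Anderson {\it et al.} (2014) reach any polynomial number of nondegenerate Gaussians with a known common covariance. Bhaskara {\it et al.} (2014) do so for axis-aligned Gaussians in the smoothed setting, where arbitrary centres undergo a small random perturbation. Ge, Huang \& Kakade (2015) allow general covariances for $k=O(\sqrt d)$, and Garg, Kayal \& Saha (2020) and Bafna {\it et al.} (2022) treat centred Gaussians. All of these works use the form of the Gaussian moments. The Fourier methods of Qiao {\it et al.} (2022) and Kalavasis {\it et al.} (2026) accept heavy tails, but they divide by the characteristic function of a known $F$. Hopkins \& Li (2018) and Kothari, Steinhardt \& Steurer (2018) accept unknown component laws, but they need moment bounds and well separated clusters.

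In this paper we show that symmetry alone is enough for polynomially many components. Fix an integer $r\ge1$, let $k_0(r)\le k\le d^r$, and let $L$ bound the scales of the centres and of $F$. Perturb the coordinates of the centres independently and uniformly over intervals of length $1/L$. With probability $0.99$ the resulting centres have the following property:

\begin{quote}
For all weights $\lambda_j\ge 1/(kL)$ and every symmetric law $F$ of scale at most $L$, an explicit estimator finds $k$ and estimates all weights and centres with error $(dL)^{Cr}/\sqrt n$, with probability $0.99$, once $n\ge(dL)^{Cr}$. It runs in time $(dL)^{Cr}n$.
\end{quote}

\noindent Here $C$ is an absolute constant. The noise may be discrete or heavy-tailed, its coordinates may depend on each other in any way, and it may be chosen after the perturbation. As far as we know, this is the first polynomial bound, on sample size or on time, for polynomially many overlapping components with nonparametric noise. A sample size $(dL)^{\Omega(r)}$ is needed even for known Gaussian noise, so ignorance of $F$ costs at most a constant factor in the exponent. The constants $C$ and $k_0(r)$ that we obtain are large, and we make no claim about numerical performance.

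The data reveal the phase of the characteristic function $M$ of the mixing law, but its modulus is multiplied by an unknown function. We recover this modulus in two stages. First we arrange derivatives of the phase in $k\times k$ matrices which are simultaneously diagonal up to errors of rank $o(k)$. These errors are large in norm, so the diagonal entries cannot be read off. However, the entries at frequencies $u$ and $2u$ lie on a Lissajous curve with amplitudes $1/|M(u)|$ and $1/|M(2u)|$. The equation of this curve can be tested in spite of low-rank errors, and this determines $|M(u)|$.

Several tools come from earlier work. Blocks of unequal sizes were used to make products have low rank by Limaye, Srinivasan \& Tavenas (2021), in lower bounds for algebraic circuits. Derivative tensors of the logarithm of a characteristic function appear in Goyal, Vempala \& Xiao (2014). Once $M$ is known we apply Jennrich's simultaneous diagonalization, see Leurgans, Ross \& Abel (1993). As in Bhaskara {\it et al.} (2014), we control its conditioning by leave-one-out distances.

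Section 2 proves the low-rank identity and defines the estimator. Section 3 states the main results, and Section 4 contains their proofs.

\section{Estimation procedure}

Let $X_1,\dots,X_n$ be independent with law (\ref{model}), where $F$ is invariant under $x\mapsto-x$. Throughout, $r\ge1$ is a fixed integer, $L\ge1$, and
$$k_0\le k\le d^r,$$
where $k_0=k_0(r)$ is a sufficiently large constant. In particular $d\ge k_0^{1/r}$ is large. We write $\|\cdot\|$ for the Euclidean and operator norms, $\sigma_1\ge\sigma_2\ge\cdots$ for singular values, and $F^*(u)=\int e^{iu\cdot x}dF(x)$.

Let $\Theta_k$ be the set of $\theta=(\lambda_j,\mu_j)_{j\le k}$ with $\lambda_j\ge0$, $\sum_j\lambda_j=1$ and $|\mu_j|_\infty\le2L$. Zero weights are allowed, so $\Theta_k$ also represents mixtures of smaller order. The true parameter is $\theta_0$, and $\dist(\theta,\theta_0)$ is the minimum of $\|\theta-\theta_0\|$ over relabellings. Put
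$$M(\theta,u)=\sum_{j=1}^k\lambda_je^{iu\cdot\mu_j},\qquad \B=\{u\in\R^d:|u|_1\le1/(20L)\}.$$
On $\Theta_k\times\B$ we have $|u\cdot\mu_j|\le1/10$. Hence $\re M>0.99$, and the phase $\psi=\im\log M$ is smooth with $|\psi|\le1/10$. Since $G^*=M(\theta_0,\cdot)F^*$ and $F^*$ is real,
\begin{equation}\label{phase}
\arg G^*(u)=\psi(\theta_0,u)\qquad\text{whenever }u\in\B\text{ and }F^*(u)>0.
\end{equation}

Set
$$p=r+1,\qquad m=2p+1,\qquad q=\lceil k^{1/(p(p+1))}\rceil,\qquad N=q^{p(p+1)},$$
so that $k\le N\le2^{p(p+1)}k$. Take consecutive disjoint blocks of coordinates $I_1,\dots,I_m$. The first $p$ have size $q^{p+1}$ and the other $p+1$ have size $q^p$. They fit in $\{1,\dots,d\}$, because $mq^{p+1}\le m2^{p+1}d^{r/(r+1)}\le d$. Each of the sets $I_1\times\dots\times I_p$ and $I_{p+1}\times\dots\times I_m$ has $N$ elements, which we view as multi-indices with entries $0$ and $1$. Let $\mathcal A$ and $\mathcal B$ consist of their first $k$ elements in lexicographic order. Define the $k\times k$ matrices
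$$A=(\mu_j^\alpha)_{\alpha\in\mathcal A,\,j\le k},\qquad B=(\mu_j^\beta)_{\beta\in\mathcal B,\,j\le k},\qquad \Pi=\diag(\lambda_j),$$
$$K(u)=(-1)^p\big(\partial_u^{\alpha+\beta}\psi(\theta,u)\big)_{\alpha\in\mathcal A,\,\beta\in\mathcal B},\qquad
D(u)=\diag\left(\frac{\cos(u\cdot\mu_j-\psi(\theta,u))}{|M(\theta,u)|}\right).$$
Their dependence on $\theta$ is left implicit. Note that $D(0)=I$.

\begin{theorem}\label{lowrank}
For all $\theta\in\Theta_k$ and $u\in\B$,
$$\rank\big(K(u)-A\,D(u)\,\Pi B^\top\big)\le\rho:=2^mN/q .$$
Moreover $\rho/k\le2^{m+p(p+1)}k^{-1/(p(p+1))}$, which tends to $0$ as $k\to\infty$.
\end{theorem}

\begin{proof}
We work with the full $N\times N$ arrays and pass to submatrices at the end. An entry corresponds to a choice of one coordinate in each block. For $S\subset[m]=\{1,\dots,m\}$, let $\partial_S$ be the derivative in the coordinates chosen in the blocks of $S$. Leibniz' rule applied to $\partial_{\{1\}}M=M\,\partial_{\{1\}}\log M$ gives
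\begin{equation}\label{leibniz}
\partial_{[m]}\log M=\frac{\partial_{[m]}M}{M}-\sum_{1\in S\subsetneq[m]}(\partial_S\log M)\,\frac{\partial_{[m]\setminus S}M}{M}.
\end{equation}
Suppose that $S$ contains $a$ of the first $p$ blocks and $b$ of the others, and put $N_1=q^{(p+1)a}$, $N_2=q^{pb}$. Up to the order of rows and columns, the term indexed by $S$ is the Kronecker product of an $N_1\times N_2$ matrix and an $(N/N_1)\times(N/N_2)$ matrix. Its rank is at most
$$\min(N_1,N_2)\min(N/N_1,N/N_2)=Nq^{-|(p+1)a-pb|}.$$
Since $p$ and $p+1$ are coprime, the exponent vanishes only for $(a,b)=(0,0)$ and $(p,p+1)$, and neither case occurs in the sum. So the sum has rank at most $2^{m-1}N/q$, and its imaginary part has rank at most $\rho$. Finally $i^m=(-1)^pi$, whence
$$(-1)^p\im\frac{\partial^{\alpha+\beta}M}{M}=\sum_j\lambda_j\mu_j^\alpha\mu_j^\beta\re\frac{e^{iu\cdot\mu_j}}{M}.$$
This is the entry $(\alpha,\beta)$ of $AD(u)\Pi B^\top$.
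\end{proof}

\noindent{\it Discussion.} Put $x_j=2(u\cdot\mu_j-\psi(u))$ and $\gamma=\psi(2u)-2\psi(u)$. Then
\begin{equation}\label{liss}
2|M(u)|^2D_{jj}(u)^2-1=\cos x_j,\qquad |M(2u)|D_{jj}(2u)=\cos(x_j-\gamma).
\end{equation}
For scalars or square matrices, let
$$E_\gamma(U,V)=U^2+V^2-2(\cos\gamma)\,UV-(\sin^2\gamma)\,I.$$
We have $E_\gamma(\cos x,\cos(x-\gamma))=0$ for all $x$. Thus $D(u)$ and $D(2u)$ satisfy a polynomial equation in which only $|M(u)|$ and $|M(2u)|$ are unknown. By Theorem~\ref{lowrank}, suitably normalized versions of $K(u)$ and $K(2u)$ should satisfy it up to an error of rank $o(k)$. Such an error does not affect the vanishing of the median singular value.

\subsection{Contrast minimization for the modulus}\label{sec:mod}

The estimator takes as inputs $r$, $L$ and a number $\kappa\ge(dL)^r$, which plays the role of a condition number. With $c_0\ge19$ a sufficiently large absolute constant, let
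$$T=8p+3,\qquad\tau=\kappa^{-c_0},\qquad h=\tau^{1/T},\qquad\eta=\tau^9 .$$
Let $\V$ be the set of vectors in $\{0,\dots,2T\}^d$ with at most $T$ nonzero coordinates, and let
$$\U=\{\ell hv+h^9v':\ \ell\in\{1,2\},\ v,v'\in\V\}.$$
Since $T\le19r$ we have $h\le1/(dL)$, and so $\U\subset\B$. Write $\Psi(\theta)=(\psi(\theta,u))_{u\in\U}$. The data are used only through the empirical phases
$$z(u)=\arg\Big(\frac1n\sum_{l=1}^ne^{iu\cdot X_l}\Big),\qquad u\in\U.$$

Let $\nu$ be a multi-index with $|\nu|\le T$. Tensor-product Lagrange interpolation in the coordinates that occur in $\nu$ gives numbers $w_\nu(v)$, $v\in\V$, such that $\partial^\nu P(0)=\sum_vw_\nu(v)P(v)$ for all polynomials $P$ of degree less than $2T$. The sum $\sum_v|w_\nu(v)|$ is bounded in terms of $r$. Define
$$\Delta_b^\nu f(u)=b^{-|\nu|}\sum_{v\in\V}w_\nu(v)f(u+bv),\qquad
\hat K(u)=(-1)^p\big(\Delta_{h^9}^{\alpha+\beta}z(u)\big)_{\alpha\in\mathcal A,\,\beta\in\mathcal B},$$
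the latter for $u\in h\V\cup2h\V$.

\medskip
\noindent{\bf Step 1.} Obtain $W$ from $\hat K(0)$ by raising every singular value below $\kappa^{-3}/2$ to that level. For each nonzero $u\in h\V$, put
$$X=\hat K(u)W^{-1},\qquad Y=\hat K(2u)W^{-1},\qquad\hat\gamma=z(2u)-2z(u),$$
and define the contrast
\begin{equation}\label{contrast}
S_u(s,t)=\sigma_{\lceil k/2\rceil}\Big(E_{\hat\gamma}\big(2s^2X^2-I,\ tY\big)\Big).
\end{equation}
Let $(\hat s,\hat t)$ minimize $S_u$ over a grid of mesh $\eta$ in $[1/2,1]^2$. Set $\hat M(u)=\hat se^{iz(u)}$, and set $\hat M(0)=1$.

\subsection{Estimation of the Euclidean parameter and of the order}

For $c=1,\dots,d$, consider the moment matrices
$$Q_0=A\Pi B^\top,\qquad Q_c=A\diag(\mu_{1c},\dots,\mu_{kc})\Pi B^\top.$$
Their entries are moments $\sum_j\lambda_j\mu_j^\nu$ with $|\nu|\le m+1$. We estimate these by $\re(i^{-|\nu|}\Delta_h^\nu\hat M(0))$, which gives matrices $\hat Q_0,\dots,\hat Q_d$.

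\medskip
\noindent{\bf Step 2.} Let $\hat P_1,\dots,\hat P_k$ be the spectral projectors of $\hat Q_1\hat Q_0^{-1}$. Put $\hat\mu_{jc}=\tr(\hat P_j\hat Q_c\hat Q_0^{-1})$, and form $\hat A,\hat B$ from these centres. Take as weights the diagonal entries of $\hat A^{-1}\hat Q_0(\hat B^\top)^{-1}$, normalized to have sum one. Call the result $\theta^{(0)}$.

\medskip
\noindent{\bf Step 3.} Let $J(\theta)$ be the derivative of $\Psi$ along the affine space $\{\sum_j\lambda_j=1\}$, and let $J^+$ be its pseudo-inverse. Perform $\lceil\log_2n\rceil$ Gauss--Newton iterations
$$\theta^{(\ell+1)}=\theta^{(\ell)}+J(\theta^{(\ell)})^+\big(z-\Psi(\theta^{(\ell)})\big).$$
Accept the last iterate $\theta$ if $\theta\in\Theta_k$ and $|z-\Psi(\theta)|_\infty\le\eta^2$.

\medskip
As $k$ is unknown, we run Steps 1--3 for every trial order between $k_0$ and $d^r$. The estimator $(\hat k_n,\hat\theta_n)$ is the accepted output of smallest order, and is arbitrary if there is none. Running time counts arithmetic operations on reals and evaluations of elementary functions. A trial is abandoned if one of its operations is undefined, or if it exceeds the time bound proved below for the true order.

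\section{Main results}

The letter $C$ denotes absolute constants. In particular they do not depend on $r$.

\medskip
\noindent{\bf Assumption A.} The law $F$ is symmetric and $F^*\ge1/2$ on $\B$.

\medskip
This only fixes a scale. It holds if $F([-L,L]^d)\ge4/5$, so every symmetric law satisfies it for some $L$. It also holds for Gaussian and Cauchy laws with any scatter matrix of norm at most $L^2$.

Some condition on the centres cannot be avoided. If the mixing law has a convolution factor $(\delta_v+\delta_{-v})/2$, this factor can be exchanged with a similar factor of $F$, as Hunter, Wang \& Hettmansperger (2007) observed. We call the centres {\it $\kappa$-regular} if:
\begin{itemize}
\item[(R1)] $\sigma_k(A)\ge1/\kappa$ and $\sigma_k(B)\ge1/\kappa$;
\item[(R2)] $|v\cdot(\mu_j-\mu_l)|\ge1/\kappa$ for all $j\ne l$ and all nonzero $v\in\V$;
\item[(R3)] for all $j\neq l$ there is a homogeneous polynomial $y$ of degree $4p$, whose coefficients have $\ell_1$ norm at most one, such that $|y(\mu_j-\mu_l)|\ge1/\kappa$, and $y(\mu_a-\mu_b)=0$ whenever $\{a,b\}\ne\{j,l\}$.
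\end{itemize}

\noindent{\bf Assumption B.} We have $\kappa\ge(dL)^r$. The centres of $\theta_0$ lie in $[-L,L]^d$ and are $\kappa$-regular, and its weights are at least $1/\kappa$.

\begin{proposition}\label{smoothed}
Let the $kd$ coordinates of the centres be independent, with values in $[-L,L]$ and densities bounded by $L$. If $0<\delta<1$ and $\kappa\ge(dL)^{Cr}\delta^{-4}$, the centres are $\kappa$-regular with probability at least $1-\delta$.
\end{proposition}

Thus regular centres fill all but a fraction $\delta$ of every cube of side $1/L$ in $[-L,L]^{kd}$. Regularity involves neither the weights nor $F$. Our first result is a quantitative form of identifiability, in which the competing mixture need not be regular.

\begin{theorem}\label{ident}
Under Assumptions A and B, let $G'$ be a mixture with any parameter $\theta\in\Theta_k$ and any symmetric noise law $F'$. Then
$$\dist(\theta,\theta_0)\le\kappa^C\max_{u\in\U}|G'^*(u)-G^*(u)|\le2\kappa^C\,d_{\rm TV}(G',G).$$
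In particular, for Lebesgue-almost all centres, all positive weights and all symmetric $F$, the law $G$ has, up to labels, only one representation (\ref{model}) with at most $k$ components and symmetric noise.
\end{theorem}

The next theorem is the main result of the paper. Together with Proposition~\ref{smoothed} it gives the statement of the introduction.

\begin{theorem}\label{main}
Under Assumptions A and B, the estimator $(\hat k_n,\hat\theta_n)$ can be computed in time $\kappa^Cn$. If $0<\delta<1$ and $n\ge\kappa^C\log(2/\delta)$, then with probability at least $1-\delta$
$$\hat k_n=k\qquad\text{and}\qquad\dist(\hat\theta_n,\theta_0)\le\kappa^C\sqrt{\frac{\log(2/\delta)}{n}} .$$
If a fraction $\omega\le\kappa^{-C}$ of the observations is replaced by arbitrary values, the same holds with $\kappa^C\omega$ added to the error bound.
\end{theorem}

\begin{theorem}\label{normal}
Under Assumptions A and B, label the components by increasing first coordinate. For a fixed model, as $n\to\infty$,
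$$\sqrt n(\hat\theta_n-\theta_0)\stackrel d\to N\big(0,\ J(\theta_0)^+\,\Omega\,(J(\theta_0)^+)^\top\big),$$
where $\Omega$ is the covariance matrix of $\big(\im(e^{iu\cdot X_1}/G^*(u))\big)_{u\in\U}$.
\end{theorem}

Dividing the empirical characteristic function by $M(\hat\theta_n,u)$ then estimates $F^*(u)$ at rate $n^{-1/2}$, at every $u$ where $M(\theta_0,u)\neq0$.

The last result uses the usual moment-matching argument. It shows that the form of our bounds cannot be improved.

\begin{proposition}\label{lower}
Let $s\ge1$ be an integer, $k>(d+1)^{s-1}$ and $L\ge d$; no upper bound on $k$ is imposed here. Fix any centres in $[-1,1]^d$ and let $F=N(0,L^2I)$, both known. If $n\le(dL)^{s/4}/2$, then for every estimator $\hat\lambda$ there are weights $\lambda_j\ge1/(2k)$ for which
$$P\big(|\hat\lambda-\lambda|_\infty\ge1/(2k)\big)\ge1/4 .$$
\end{proposition}

Hence, for $(d+1)^{r-1}<k\le d^r$ and $L\ge d$, the smoothed sample complexity at accuracy $1/(2k)$ is $(dL)^{\Theta(r)}$. This is so both for known Gaussian noise and for unknown symmetric noise. If instead $\log k/\log d\to\infty$, taking $L=k$ shows that no bound polynomial in $k,d,L$ is possible, even for known Gaussian noise.

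\section{Auxiliary results and Proofs}

We write $a\lesssim b$ when $a\le\kappa^cb$ for an absolute constant $c$ that does not depend on $c_0$. Constants depending only on $r$ are at most $d$ when $k_0$ is large, so they are $\lesssim1$. The same is true of $k$, $d^T$, $L^T$ and $|\U|$. It is also true of the partial derivatives of $M$ and $\psi$ on $\Theta_k\times\B$, up to order $2T$ in $u$ and up to order two in $\theta$. If $a\lesssim\tau^{1/4}$, taking $c_0$ large makes $a$ smaller than any prescribed absolute power of $1/\kappa$. We use this a bounded number of times.

For $k\times k$ matrices, $X\approx Y$ means that $X-Y=E+R$ with $\|E\|\lesssim\eta$ and $\rank R\le c\rho$, where $c$ is absolute. Among matrices of norm $\lesssim1$, this relation is preserved by a bounded number of sums and products, since $XX'-YY'=(X-Y)X'+Y(X'-Y')$. By Theorem~\ref{lowrank}, we may take $k_0$ so large that $c\rho\le k/4$ in all the uses below.

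\begin{lemma}\label{diff}
Let $0<b\le1$, $|\nu|\le T$ and $u+b\V\subset\B$. Suppose that the derivatives of $f$ of order $2T$ are $\lesssim1$ in modulus on $\B$, and that $|\hat f-f|\le\xi$ on $u+b\V$. Then
$$|\Delta_b^\nu\hat f(u)-\partial^\nu f(u)|\lesssim b^{-|\nu|}(b^{2T}+\xi).$$
\end{lemma}

\begin{proof}
The formula is exact for the Taylor polynomial of $f$ at $u$ of degree $2T-1$. On $u+b\V$, the function $\hat f$ differs from this polynomial by $\lesssim b^{2T}+\xi$.
\end{proof}

\begin{lemma}\label{swap}
If $A,Z$ are $k\times k$ matrices of norm $\lesssim1$ and $AZ\approx I$, then $ZA\approx I$.
\end{lemma}

\begin{proof}
Write $AZ-I=E+R$ as above, so that $\|E\|\le1/2$. For $x\in\ker R$ we have $\|x\|\le2\|A\|\|Zx\|$ and $(ZA-I)Zx=ZEx$. Thus $Z(\ker R)$ has codimension $\rank R$, and $ZA-I$ has norm $\lesssim\eta$ on this subspace. Split $ZA-I$ along the subspace and its orthogonal complement.
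\end{proof}

\begin{lemma}\label{curve}
Let $a,b\in[1/2,2]$ and $|\gamma|\le3/10$. Put
$$H(x)=E_\gamma\big(a^2(1+\cos x)-1,\ b\cos(x-\gamma)\big).$$
If five points $x_1,\dots,x_5\in[-1,1]$ are at mutual distances at least $\zeta$, then
$$|a-1|^4\le C\zeta^{-4}\max_j|H(x_j)|.$$
\end{lemma}

\begin{proof}
The function $e^{2ix}H(x)$ is a polynomial of degree at most four in $e^{ix}$. By Lagrange interpolation, $\xi:=\sup_x|H(x)|\le C\zeta^{-4}\max_j|H(x_j)|$. Also $\xi\le C$. Direct substitution gives
\begin{align*}
H(\pi)&=(1-b)^2\cos^2\gamma,\\
H(\gamma)&=\big((a^2-1)(1+\cos\gamma)+(1-b)\cos\gamma\big)^2+(b^2-1)\sin^2\gamma .
\end{align*}
The first identity yields $|b-1|\le C\xi^{1/2}$. The second then yields $|a^2-1|\le C\xi^{1/4}$.
\end{proof}

Call $\theta\in\Theta_k$ {\it compatible} if $|z-\Psi(\theta)|_\infty\le\eta^2$. In the next three lemmas Assumption B is in force and $z$ may be any vector in $\R^{\U}$. Steps 1 and 2 are run with the true order $k$.

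\begin{lemma}\label{modulus}
Suppose that $\theta_0$ is compatible. Then every compatible $\theta\in\Theta_k$ satisfies
$$\max_{u\in h\V}|\hat M(u)-M(\theta,u)|\lesssim\tau^2 .$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{diff} with $b=h^9$, so that $b^T=\eta$, and then Theorem~\ref{lowrank}. For every compatible $\theta$ this gives $\|\hat K(u)\|\lesssim1$ and
\begin{equation}\label{Kapprox}
\hat K(u)\approx AD(u)\Pi B^\top,\qquad u\in h\V\cup2h\V .
\end{equation}
At $\theta_0$ we have $\sigma_k(A\Pi B^\top)\ge\kappa^{-3}$. By Weyl's inequality, at most $\rho$ singular values of $\hat K(0)$ are below $\kappa^{-3}/2$. Hence $W\approx\hat K(0)$, and both $\|W\|$ and $\|W^{-1}\|$ are $\lesssim1$.

Fix a nonzero $u\in h\V$ and a compatible $\theta$, and let $Z=\Pi B^\top W^{-1}$. By (\ref{Kapprox}),
$$I\approx AZ,\qquad X\approx AD(u)Z,\qquad Y\approx AD(2u)Z .$$
Lemma~\ref{swap} gives $ZA\approx I$. Therefore $(AD_1Z)(AD_2Z)\approx AD_1D_2Z$ for any $D_1,D_2$ of norm $\lesssim1$. Use the numbers $x_j$ and $\gamma$ of (\ref{liss}), and note that $|\hat\gamma-\gamma|\le3\eta^2$. Uniformly in $(s,t)\in[1/2,1]^2$, we obtain
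\begin{equation}\label{key}
E_{\hat\gamma}(2s^2X^2-I,\ tY)\approx A\diag\big(H(x_1),\dots,H(x_k)\big)Z .
\end{equation}
Here $H$ is the function of Lemma~\ref{curve} with $a=s/|M(\theta,u)|$ and $b=t/|M(\theta,2u)|$. When $a=b=1$ it vanishes identically. The low-rank error has rank at most $k/4$, so
\begin{equation}\label{small}
S_u\big(|M(\theta,u)|,|M(\theta,2u)|\big)\lesssim\eta\qquad\text{for every compatible }\theta .
\end{equation}

Now use (\ref{key}) at $\theta_0$. There $A$ and $Z$ have inverses of norm $\lesssim1$. Weyl's inequality gives
$$\sigma_{\lceil k/2\rceil+\lfloor k/4\rfloor}\big(\diag(H(x_j))\big)\lesssim S_u(s,t)+\eta .$$
So at least five indices $j$ satisfy $|H(x_j)|\lesssim S_u(s,t)+\eta$. The $x_j$ lie in $[-1,1]$, and by (R2) they are at mutual distances at least $2h/\kappa$. Since $h^4\ge\tau$, Lemma~\ref{curve} implies
\begin{equation}\label{large}
\big|s-|M(\theta_0,u)|\big|^4\lesssim\tau^{-1}\big(S_u(s,t)+\eta\big),\qquad(s,t)\in[1/2,1]^2 .
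\end{equation}

The function $S_u$ is Lipschitz with constant $\lesssim1$, so (\ref{small}) at $\theta_0$ gives $S_u(\hat s,\hat t)\lesssim\eta$. Recall that $\eta/\tau=\tau^8$. By (\ref{small}) and (\ref{large}), both $\hat s$ and $|M(\theta,u)|$ are within $\lesssim\tau^2$ of $|M(\theta_0,u)|$. Finally, the phases of $\hat M(u)$ and $M(\theta,u)$ differ by at most $\eta^2$.
\end{proof}

\begin{lemma}\label{coarse}
Suppose that $\theta_0$ is compatible. Then Step 2 is well defined and $\dist(\theta^{(0)},\theta_0)\lesssim\tau^{3/2}$. Moreover, every compatible $\theta\in\Theta_k$ has positive weights and satisfies $\dist(\theta,\theta_0)\lesssim\tau^{3/2}$.
\end{lemma}

\begin{proof}
We have $m+1\le T/2$. Lemma~\ref{modulus} and Lemma~\ref{diff} with $b=h$ therefore give
\begin{equation}\label{moments}
\|\hat Q_c-Q_c(\theta)\|\lesssim\tau^{3/2},\qquad0\le c\le d,
\end{equation}
for every compatible $\theta$.

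We claim that Step 2, applied to any real matrices $\tilde Q_c$ within $\lesssim\tau^{3/2}$ of $Q_c=Q_c(\theta_0)$, returns a parameter within $\lesssim\tau^{3/2}$ of $\theta_0$. Since $\|Q_0^{-1}\|\le\kappa^3$, the matrix $\tilde Q_0$ is invertible, and $\tilde R_c=\tilde Q_c\tilde Q_0^{-1}$ is within $\lesssim\tau^{3/2}$ of
$$R_c=Q_cQ_0^{-1}=A\diag(\mu_{1c},\dots,\mu_{kc})A^{-1}.$$
By (R2), the eigenvalues $\mu_{j1}$ of $R_1$ are at least $1/\kappa$ apart. On the circle of radius $1/(3\kappa)$ about each of them, the resolvent of $R_1$ has norm at most $3\kappa\|A\|\|A^{-1}\|\lesssim1$. Integrating the resolvent identity around this circle shows that the Riesz projectors $\tilde P_j$ and $P_j$ of $\tilde R_1$ and $R_1$ differ by $\lesssim\tau^{3/2}$. So each circle contains exactly one simple eigenvalue of $\tilde R_1$, which is real by conjugation. Since $\tr(P_jR_c)=\mu_{jc}$, the centres are recovered with error $\lesssim\tau^{3/2}$. By (R1) and the identity $\Pi=A^{-1}Q_0(B^\top)^{-1}$, so are the weights. This proves the claim and the first assertion.

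By (\ref{moments}), the claim also applies to $\tilde Q_c=Q_c(\theta)$ for a compatible $\theta$. Then $Q_0(\theta)$ is invertible, so the weights of $\theta$ are positive and its matrices $A,B$ are invertible. Also $\tilde R_1$ has simple spectrum. Step 2 therefore returns exactly $\theta$, up to labels, which proves the second assertion.
\end{proof}

\begin{lemma}\label{jacobian}
Every unit vector $\dot\theta=(\dot\lambda_j,\dot\mu_j)_{j\le k}$ with $\sum_j\dot\lambda_j=0$ satisfies $\tau\lesssim\|J(\theta_0)\dot\theta\|$.
\end{lemma}

\begin{proof}
Let $\xi=\|J(\theta_0)\dot\theta\|$. Dots denote derivatives at $\theta_0$ in the direction $\dot\theta$. Define the linear functional
$$\mathcal L(P)=\sum_{j,l}\lambda_l\big[\dot\lambda_jP(\mu_j-\mu_l)+\lambda_j\dot\mu_j\cdot\nabla P(\mu_j-\mu_l)\big].$$
The function $f(u)=\mathcal L(x\mapsto\sin(u\cdot x))$ equals $\im(\dot M\bar M)=|M|^2\dot\psi$. Hence $|f|\le\xi$ on $h\V$. For odd $|\nu|$ we have $\partial^\nu f(0)=\pm\mathcal L(x^\nu)$. By Lemma~\ref{diff},
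\begin{equation}\label{Lbound}
|\mathcal L(P)|\lesssim\tau+\xi/\tau
\end{equation}
for every odd polynomial $P$ of degree at most $T$ with coefficients $\lesssim1$ in modulus.

Fix $j\neq l$, let $e=\mu_j-\mu_l$, and take $y$ from (R3). The odd polynomial $g(x)=w\cdot x+cx_1^3$ has prescribed value $g_0$ and gradient $g_1$ at $e$ if
$$c=\frac{g_1\cdot e-g_0}{2e_1^3},\qquad w=g_1-(3ce_1^2,0,\dots,0).$$
Both $|e_1|$ and $|y(e)|$ are at least $1/\kappa$. So $P=y^2g$ can be given any value and gradient of size at most one at $e$, using coefficients $\lesssim1$. This polynomial is odd and has degree at most $8p+3=T$. It vanishes with its gradient at $\mu_a-\mu_b$ unless $\{a,b\}=\{j,l\}$. Hence
$$\mathcal L(P)=(\lambda_l\dot\lambda_j-\lambda_j\dot\lambda_l)P(e)+\lambda_j\lambda_l(\dot\mu_j+\dot\mu_l)\cdot\nabla P(e).$$
By (\ref{Lbound}), both $|\lambda_l\dot\lambda_j-\lambda_j\dot\lambda_l|$ and $\|\dot\mu_j+\dot\mu_l\|$ are $\lesssim\tau+\xi/\tau$. Now, for distinct $j,a,b$,
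$$\dot\lambda_j=\sum_l(\lambda_l\dot\lambda_j-\lambda_j\dot\lambda_l),\qquad
2\dot\mu_j=(\dot\mu_j+\dot\mu_a)+(\dot\mu_j+\dot\mu_b)-(\dot\mu_a+\dot\mu_b).$$
Thus $1=\|\dot\theta\|\lesssim\tau+\xi/\tau$. For large $c_0$ the first term can be absorbed, and $\tau\lesssim\xi$.
\end{proof}

Let $\mathcal N$ be the ball of radius $\tau^{5/4}$ about $\theta_0$ in $\{\sum_j\lambda_j=1\}$. It is contained in $\Theta_k$. After relabelling, it contains the parameters found in Lemma~\ref{coarse}. The second derivatives of $\Psi$ are $\lesssim1$. By Lemma~\ref{jacobian}, $J(\theta)$ is therefore injective for $\theta\in\mathcal N$, and
\begin{equation}\label{local}
\|J(\theta)^+\|\lesssim\tau^{-1},\qquad
\|\Psi(\theta_0)-\Psi(\theta)+J(\theta)(\theta-\theta_0)\|\lesssim\|\theta-\theta_0\|^2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{smoothed}]
If a random variable $\xi$ has density at most $L$, then $E|\xi-c|^{-1/2}\le\sqrt{8L}$ for every $c$. Let $P$ be a polynomial of degree $s$ in independent such variables, affine in each, with a monomial of degree $s$ whose coefficient is $\pm1$. Condition on the variables outside this monomial and integrate the others one at a time. This gives $E|P|^{-1/2}\le(8L)^{s/2}$, and so
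\begin{equation}\label{anti}
\Pr(|P|\le t)\le(8L)^{s/2}\sqrt t .
\end{equation}

For (R1), condition on all centres except $\mu_j$. Choose a vector of sup norm one orthogonal to the other $k-1$ columns of $A$. Its inner product with column $j$ is a polynomial $P_j(\mu_j)$ of the above type, with $s=p$. The distance from column $j$ to the span of the others is at least $|P_j|/\sqrt k$. The reciprocals of these distances are the norms of the rows of $A^{-1}$, so $\sigma_k(A)\ge\min_j|P_j|/k$. By (\ref{anti}),
$$\Pr(\sigma_k(A)<1/\kappa)\le k(8L)^{p/2}\sqrt{k/\kappa}.$$
The same bound holds for $B$, with $p+1$ in place of $p$.

For (R2), $v$ is a nonzero integer vector, so $v\cdot(\mu_j-\mu_l)$ has density at most $L$. The probability of failure is at most $2Lk^2|\V|/\kappa$.

For (R3), fix $j\ne l$ and condition on all centres except $\mu_j$. There are $\binom d{2p}>d^{2r}\ge k^2$ square-free monomials of degree $2p$. So some combination $y_j$ of them, with largest coefficient of modulus one, vanishes at all $\mu_a-\mu_b$ with $j\notin\{a,b\}$. As a function of $\mu_j$, the polynomial $y_j(\mu_j-\mu_l)$ satisfies (\ref{anti}) with $s=2p$. Define $y_l$ in the same way, and put $y=d^{-4p}y_jy_l$. This polynomial has the required degree, norm and zeros. Moreover
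$$\Pr\big(|y(\mu_j-\mu_l)|<1/\kappa\big)\le2(8dL)^p\kappa^{-1/4}.$$
Summing all these bounds gives a failure probability of at most $(dL)^{Cr}\kappa^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ident}]
Let $\xi=\max_\U|G'^*-G^*|$. The diameter of $\Theta_k$ is $\lesssim1$, so we may assume that $\xi\le\eta^2/4$. On $\U$ we have $\re G^*\ge0.49$. Hence $\re G'^*>0$, and so $F'^*>0$ there. By (\ref{phase}), $|\Psi(\theta)-\Psi(\theta_0)|_\infty\le4\xi$. Lemma~\ref{coarse} with $z=\Psi(\theta_0)$ shows that $\theta\in\mathcal N$ after relabelling. By (\ref{local}),
$$\|\theta-\theta_0\|\lesssim\tau^{-1}\xi+\tau^{1/4}\|\theta-\theta_0\|.$$
Absorbing the last term proves the first inequality. The second is immediate.

By Proposition~\ref{smoothed}, almost every set of centres is $\kappa$-regular for all large $\kappa$. Given two representations of $G$, choose $L$ and then $\kappa$ so large that Assumptions A and B hold for the first, and the second has its parameter in $\Theta_k$. The inequality shows that the parameters agree. Then $F^*=F'^*$ wherever the real-analytic function $M(\theta_0,\cdot)$ is nonzero. This set is dense, so $F=F'$.
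\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Hoeffding's inequality, with probability at least $1-\delta$ the empirical characteristic function is within $2\sqrt{\log(4|\U|/\delta)/n}$ of $G^*$ on $\U$. Contamination adds at most $2\omega$. Since $\re G^*\ge0.49$, it follows from (\ref{phase}) that
\begin{equation}\label{xi}
\xi:=|z-\Psi(\theta_0)|_\infty\lesssim\sqrt{\log(2/\delta)/n}+\omega .
\end{equation}
Choose $C$ so large that $\xi\le\tau^{21}$ and $1/n\le\tau^{21}$. As $\eta^2=\tau^{18}$, the parameter $\theta_0$ is compatible.

No trial order below $k$ is accepted. Indeed, an accepted output padded with zero weights would be a compatible element of $\Theta_k$, contrary to Lemma~\ref{coarse}.

For the trial order $k$, that lemma gives $\theta^{(0)}\in\mathcal N$ after relabelling. Put $e_\ell=\theta^{(\ell)}-\theta_0$. As long as $\theta^{(\ell)}\in\mathcal N$, (\ref{local}) gives
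\begin{equation}\label{newton}
\big\|e_{\ell+1}-J(\theta^{(\ell)})^+(z-\Psi(\theta_0))\big\|\lesssim\tau^{-1}\|e_\ell\|^2 .
\end{equation}
Hence $\|e_{\ell+1}\|\le\|e_\ell\|/2+\tau^{-2}\xi$. By induction all iterates stay in $\mathcal N$, and the last one, $\theta$, satisfies
$$\|\theta-\theta_0\|\le1/n+2\tau^{-2}\xi .$$
In particular $|z-\Psi(\theta)|_\infty\lesssim\tau^{19}$, so $\theta$ is accepted. With (\ref{xi}), this proves the statistical assertions.

Computing $z$ takes $O(nd|\U|)$ operations. There are at most $d^r$ trial orders, and each needs $O(|\V|\eta^{-2})$ evaluations of (\ref{contrast}). The proofs of Lemmas~\ref{modulus} and~\ref{coarse} tolerate errors $\kappa^{-C}$ in $W$, in the singular values and in the spectral projectors. For the true order, the eigenvalue gaps in Step 2 and the conditioning of its eigenbasis are polynomially controlled in $\kappa$. So this precision is reached in $\kappa^C$ operations. Each of the $\lceil\log_2n\rceil$ iterations of Step 3 solves a linear system of size at most $\kappa^C$. The total is at most $\kappa^Cn$.
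\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
The central limit theorem and the delta method give $\sqrt n(z-\Psi(\theta_0))\stackrel d\to N(0,\Omega)$. With probability tending to one, the previous proof applies. It shows that the next-to-last iterate is within $O_P(n^{-1/2})$ of $\theta_0$. By (\ref{newton}) and the continuity of $J^+$ on $\mathcal N$,
$$\hat\theta_n-\theta_0=J(\theta_0)^+(z-\Psi(\theta_0))+o_P(n^{-1/2}),$$
and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
The polynomials of degree less than $s$ form a space of dimension at most $(d+1)^{s-1}<k$. So there is $w\in\R^k$ with $|w|_\infty=1$ and $\sum_jw_jP(\mu_j)=0$ for all such $P$. The weights $\lambda^\pm_j=(1\pm w_j/2)/k$ sum to one, are at least $1/(2k)$, and satisfy $|\lambda^+-\lambda^-|_\infty=1/k$. Let $g^\pm$ be the two mixture densities and $\varphi$ the density of $F$. By the Cauchy--Schwarz inequality,
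$$\|g^+-g^-\|_1^2\le\int\frac{(g^+-g^-)^2}{\varphi}
=\frac1{k^2}\sum_{j,l}w_jw_le^{\mu_j\cdot\mu_l/L^2}\le\sum_{t\ge s}\frac{(d/L^2)^t}{t!}\le e\,(dL)^{-s/2}.$$
Here the terms of order less than $s$ vanish by the choice of $w$, and $d/L^2\le(dL)^{-1/2}$. The laws of the two samples are thus at total variation distance at most $n(dL)^{-s/4}\le1/2$. The events $\{|\hat\lambda-\lambda^\pm|_\infty<1/(2k)\}$ are disjoint, so one of the two error probabilities is at least $1/4$.
\end{proof}

\end{document}
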